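# A Universal Threshold for the High-Energy Gravothermal Instability of the Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roupas and Chavanis concluded from numerical caloric curves that a general relativistic Fermi gas in a spherical box becomes unstable at high energy, whatever its rest mass compactness $\xi$ and its size $\zeta$. We prove that every stable series of equilibria ends at high energy in a marginal state, and we bound the threshold. All equilibria satisfy $2GM/Rc^2<1/2$. This bound holds for every isotropic distribution function, replaces Buchdahl's $8/9$, and is within about $1.5\%$ of optimal. For $\xi\le1/14$ and $\zeta\ge\frac{10}{3}\xi^2$, the maximum energy is attained at a marginally stable equilibrium with $0.48<2GM/Rc^2<0.5$. For small $\xi$ this threshold exceeds the black-body value $0.4926$ by a term of exact order $\xi^2$, uniformly in the size.

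## 1. Introduction

The thermodynamics of a self-gravitating gas in a box goes back to Antonov [1] and to Lynden-Bell and Wood [2]. They found that a Newtonian isothermal sphere has no equilibrium below a minimum energy. Stability is lost at this turning point of the caloric curve [3].

General relativity adds a maximum energy. In terms of the total compactness $C=2GM/Rc^2$, Sorkin, Wald and Zhang [4] and Chavanis [5] found that black-body radiation has no equilibrium above $C_{\rm rad}\simeq0.4926$. Roupas [6,7] identified the corresponding high-energy gravothermal instability of the classical massive gas, and observed numerically that $C$ never exceeds $0.5$. Alberti and Chavanis [8] computed the classical turning points as functions of the particle number.

For fermions, the cold equilibria of Oppenheimer and Volkoff [9] were extended to nonzero temperature by Bilić and Viollier [10] and by Alberti and Chavanis [11]. Roupas and Chavanis [12] classified the caloric curves by $\xi=2GNm/Rc^2$ and by the size $\zeta$ in Oppenheimer–Volkoff units. From the cases $\xi=0.01$ and $\xi=0.25$ they concluded that the high-energy instability is universal. They also noticed that at $\xi=0.01$ its threshold hardly depends on $\zeta$. To our knowledge these statements have remained numerical; see [13] for later work.

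The known rigorous bounds are much weaker. Buchdahl's $C<8/9$ [14] is sharp for anisotropic collisionless matter [15]. Bondi [16], Heinzle [17], and Karageorgis and Stalker [18] obtained bounds under restrictions on $P/\rho$. No argument using only $P\le\rho c^2/3$ and a nonincreasing density can go below $5/9$, which the uniform star attains. We recall that the value $1/2$ has also been suggested on numerical grounds for isotropic star clusters; see [19] for that line of work.

Here we prove the bound $1/2$ for all isotropic gases, establish the loss of stability for all $\xi$ and $\zeta$, and locate the threshold when $\xi\le1/14$. That range includes every compactness ($\xi<0.0707$) at which [12] finds a phase transition. Phase-plane barriers go back to [16]. The new ingredients are a kinetic inequality that reduces the structure equations to a planar differential inequality, and explicit barriers for it.

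Section 2 collects properties of the gas and section 3 sets up equilibrium and stability. The results are in section 4 and our conclusions in section 5. The Appendix proves three estimates.

## 2. The relativistic Fermi gas

As in [12], we measure densities in $\rho_\star=4\pi g_sm^4c^3/h^3$, lengths in $r_\star=(4\pi G\rho_\star/c^2)^{-1/2}$ and masses in $r_\star c^2/G$. Particle energies and temperatures are in units of $mc^2$, and $N$ denotes the total rest mass.

In a static field with $g_{tt}\propto e^{2\psi}$, an isotropic gas has occupation number $g=\varphi(e^\psi\epsilon)$, where $\epsilon=\sqrt{1+p^2}$. We allow any bounded measurable $\varphi\ge0$ with $\int\varphi(E)E^3dE<\infty$. Then
$$n=\int_0^\infty g\,p^2dp,\qquad \rho=\int_0^\infty g\,\epsilon p^2dp,\qquad P=\frac13\int_0^\infty g\,\frac{p^4}{\epsilon}dp .$$
Where $\rho>0$, let $\langle\cdot\rangle$ be the average with weight $g\epsilon p^2dp/\rho$, and define
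$$\bar\epsilon=\frac\rho n=\frac1{\langle\epsilon^{-1}\rangle},\qquad \tau=1-\frac{3P}\rho=\langle\epsilon^{-2}\rangle,\qquad k=\langle p^{-2}\rangle,\qquad \kappa=4+k .$$
Substituting $E=e^\psi\epsilon$ gives $\rho=e^{-4\psi}\int\varphi E^2(E^2-e^{2\psi})_+^{1/2}dE$, and similar formulas for $P$ and $n$. These are $C^1$ in $\psi$, with
$$\frac{d\rho}{d\psi}=-\kappa\rho,\qquad \frac{dP}{d\psi}=-(\rho+P),\qquad \frac{d\ln n}{d\psi}=-3-\bar\epsilon\,\langle p^{-2}\epsilon^{-1}\rangle. \tag{1}$$
Since $1+k=\langle\epsilon^2/p^2\rangle$ and $1-\tau=\langle p^2/\epsilon^2\rangle$, the Cauchy–Schwarz inequality gives
$$(1+k)(1-\tau)\ge1. \tag{2}$$

The Fermi gas has $g=1/(e^{b\epsilon-\alpha}+1)$, with constant $\alpha$ and local inverse temperature $b=b_0e^\psi$. Its entropy density is $s=b(\rho+P)-\alpha n$.

**Lemma 1.** *The Fermi gas has the following properties.*

*(a) At fixed $\alpha$, the quantities $k$, $\tau$ and $1/\bar\epsilon$ have positive $b$-derivatives, and $b\bar\epsilon$ is nondecreasing. Moreover $\kappa(1-\tau)\le4$.*

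*(b) If $\bar\epsilon\ge4.6$, then $k<1/10$ and $\tau<1/11$. As $\bar\epsilon\to\infty$, $k=O(\bar\epsilon^{-2})$ and $k-\tau=o(\bar\epsilon^{-2})$, uniformly in $\alpha$.*

*(c) $b\bar\epsilon\ge3$. For $\alpha\ge1$, $\alpha/b\le{\rm const}\cdot\bar\epsilon$ and $s\le{\rm const}\cdot(1+n)/\alpha$.*

*Proof.* (a) The function $\partial_b\ln g=-\epsilon(1-g)$ decreases with $\epsilon$, and decreasing functions are positively correlated. This gives the three derivatives. It also gives $\bar\epsilon\langle p^{-2}\epsilon^{-1}\rangle\ge k$, so $b\bar\epsilon$ is nondecreasing by (1). Since $P/\rho$ decreases, (1) yields $\kappa P\le\rho+P\le4\rho/3$.

(b) We use the cut criterion of [20]. Let $g_B\propto e^{-b'\epsilon}$ have the same $n$ and $\rho$ as $g$. The function $\ln(g/g_B)$ is strictly concave in $\epsilon$ and two moments agree, so $g-g_B$ has the sign pattern $(-,+,-)$. Subtracting from a convex $F(\epsilon)$ its chord through the two crossings shows that $\int Fgp^2dp\le\int Fg_Bp^2dp$.

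Take $F=\epsilon/(\epsilon^2-1)$ and $F=1/[\epsilon(\epsilon^2-1)]$. In terms of the Bessel functions $K_\nu(b')$,
$$\bar\epsilon=\frac3{b'}+\frac{K_1}{K_2},\qquad k\le\frac{b'-K_1/K_2}{\bar\epsilon},\qquad 0\le k-\tau\le\frac{b'K_0}{\bar\epsilon K_2}.$$
From $K_2=K_0+2K_1/b'$ and $0<K_0<K_1$ we get $b'/(2+b')<K_1/K_2<b'/2$. As $\bar\epsilon$ decreases with $b'$, the condition $\bar\epsilon\ge4.6$ forces $b'<0.71$. Hence $k<0.449/4.6<1/10$, and (2) bounds $\tau$. The asymptotic claims follow from $b'\sim3/\bar\epsilon$ and $K_0/K_2\to0$.

(c) We have $b\rho/3\ge bP=-\int\ln(1-g)\,p^2dp\ge n$. Put $\mu=\alpha/b$ and $p_F=(\mu^2-1)_+^{1/2}$. Since $g\ge1/2$ below $p_F$, we have $n\ge p_F^3/6$. At most a quarter of the particles then have $p<p_F/2$, so $\bar\epsilon\ge3p_F/8$.

The entropy per state is at most $(1+|x|)e^{-|x|}$, where $x=b\epsilon-\alpha$. With $p^2dp\le\epsilon^2d\epsilon$ this gives $s\le(4\alpha^2+16)/b^3\le20\mu^3/\alpha$. Finally $\mu^3\le{\rm const}\cdot(1+n)$. ∎

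## 3. TOV equation

A solution with a regular centre and $\rho_0>0$ satisfies
$$\hat M'=r^2\rho,\qquad \psi'=\frac{\hat M+r^3P}{r(r-2\hat M)},\qquad \hat M(0)=\psi(0)=0. \tag{3}$$
Subscripts $0$ and $R$ denote values at the centre and at the wall. We set
$$u=\frac{\hat M}r,\quad v=r^2\rho,\quad q=r^2P,\quad A=1-2u,\quad w=\frac uA,\quad Y=\frac vu .$$
The density decreases outwards, so $0\le Y<3$ for $r>0$. With a dot for $r\,d/dr$, equations (1) and (3) give
$$\dot w=w(1+2w)(Y-1),\qquad \dot Y=Y(3-Y-\Gamma w),\qquad \Gamma=\kappa\Big(1+\frac{(1-\tau)Y}3\Big). \tag{4}$$
Expanding (3) at the centre gives
$$\lim_{r\to0}\frac{3-Y}{w}=\frac35\,\Gamma\big|_{r=0}. \tag{5}$$
Inequality (2) now removes the equation of state from the problem:
$$\Gamma\ge3+\frac Y3+\frac1{1-\tau}+(1-\tau)Y\ge\frac{(3+\sqrt Y)^2}3. \tag{6}$$

An *equilibrium* is a Fermi gas solution on $[0,R]$, labelled by $(\alpha,b_0)\in\mathbb R\times(0,\infty)$. Its mass is $M=\hat M(R)$, and
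$$N=\int_0^R\frac{nr^2dr}{\sqrt A},\qquad S=\int_0^R\frac{sr^2dr}{\sqrt A},\qquad \zeta=R,\quad \xi=\frac{2N}R,\quad C=\frac{2M}R .$$
Put $B=b/\sqrt A$, so that $\dot B/B=(v+q)/A$. Equilibria are the critical points of $S$ at fixed $M$ and $N$, with $\delta S=B_R\,\delta M-\alpha\,\delta N$ [21].

We next compute $Q=-\delta^2(S+\alpha N)$ for spherical perturbations $\delta\rho,\delta n\in L^2(r^2dr)$ with $\delta M=\delta N=0$. Let $f=\delta\hat M$, let $\delta\alpha(r)$ be the local change of $\alpha$, and let $I_j=\int g(1-g)\epsilon^jp^2dp$. From $ds=b\,d\rho-\alpha\,dn$,
$$-\delta^2s=\frac{\delta\rho^2}{I_2}+\chi\,\delta\alpha^2,\qquad \chi=I_0-\frac{I_1^2}{I_2}>0,\qquad bI_2=\kappa\rho .$$
Varying the factor $A^{-1/2}$ adds $\int B\,[(f^2)'/(rA)+3(v+q)f^2/(rA)^2]\,dr$ to $\delta^2(S+\alpha N)$. After an integration by parts,
$$Q=Q_1[f]+\int_0^R\frac{\chi\,\delta\alpha^2r^2}{\sqrt A}dr,\qquad Q_1[f]=\int_0^RB\Big[\frac{f'^2}{\kappa v}-\frac{(1+2q)f^2}{r^2A^2}\Big]dr. \tag{7}$$
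The form $Q_1$ is always taken on functions that vanish at both ends of the interval considered.

An equilibrium is *stable* if $Q$ is positive definite. It is *marginal* if $Q\ge0$ and $Q$ has a null vector. Since $Q$ is a coercive form plus a compact one, stability is an open condition on $(\alpha,b_0)$, while $Q\ge0$ is a closed one.

A *turning point* is a zero of $J=\partial(M,N)/\partial(\alpha,b_0)$. At such a point, differentiating the equilibrium condition in a direction with $\delta M=\delta N=0$ produces a nonzero vector in the kernel of $Q$. Hence $J\ne0$ at stable equilibria.

Finally, let $Lf=(Bf'/\kappa v)'+B(1+2q)f/(rA)^2$ be the operator of $Q_1$, and let $f_\lambda=r(v-\lambda u)$. We have
$$\frac{f_\lambda'}{\kappa v}=\frac{3-\lambda}{\kappa}-\dot\psi,\qquad \ddot\psi+\frac{v+q}A\dot\psi=\frac{2q}A+\frac{(1+2q)(v-u)}{A^2}.$$
Therefore
$$\frac rBLf_\lambda=\frac1A\Big[\frac{(3-\lambda)(v+q)}\kappa-2q\Big]-\frac{(3-\lambda)\dot\kappa}{\kappa^2}-\frac{(\lambda-1)(1+2q)u}{A^2}. \tag{8}$$
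For radiation ($\kappa=4$, $\tau=0$) this gives the known scaling mode, $Lf_1=0$.

## 4. Instabilities and their threshold

### 4.1. The maximum compactness

**Theorem 1.** *There is an absolute constant $C_\sharp<1/2$ such that every regular solution of (3), for every $\varphi$, satisfies $2\hat M(r)/r\le C_\sharp$ for all $r>0$. In particular, for any $\xi$ and $\zeta$, the Fermi gas has no equilibrium with $M\ge Rc^2/4G$.*

*Proof.* Put $y=\sqrt Y$. Consider the region $\mathcal D$ where $1\le y<\sqrt3$ and $(3+y)^2w/3>3-y^2$. By (4) and (6), in $\mathcal D$ we have $\dot y<0$ and
$$-\frac{dw}{dy}\le\Phi(y,w):=\frac{2w(1+2w)(y^2-1)}{y\,[(3+y)^2w/3-3+y^2]} .$$
Our barrier is
$$W(y)=\frac{(3-y^2)(4y-3)}{2(3y^2-1)},\qquad W(1)=\frac12 .$$
Writing $Z=4y^3+3y^2+18y-21$, which is positive for $y\ge1$, we find
$$W'=-\frac{6(y-1)(y^3+y^2+3y-1)}{(3y^2-1)^2},\qquad \frac{(3+y)^2}3W-3+y^2=\frac{WZ}{3(4y-3)} .$$
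So the graph of $W$ lies in $\mathcal D$. With $\eta=y-1$,
$$-W'-\Phi(y,W)=\frac{6\eta^2\,\Pi(\eta)}{y(3y^2-1)^2Z},$$
$$\Pi=24-68\eta-176\eta^2+280\eta^3+593\eta^4+311\eta^5+52\eta^6 .$$
Divide $\Pi$ by $(\eta-\frac8{25})^2$. The quotient has the positive coefficients $52$, $344.28$, $808.01\ldots$, $761.87\ldots$, $228.85\ldots$, and the remainder is $(0.453\ldots)\eta+0.564\ldots$. Hence $\Pi>0$ for $\eta\ge0$, and $-W'>\Phi(y,W)$ for $1<y<\sqrt3$.

Choose $y_1>1$ so close to $1$ that the solution of $-W_1'=\Phi(y,W_1)$ with $W_1(y_1)=W(y_1)$ stays in $\mathcal D$ on $[1,y_1]$. By strict comparison, $w_\sharp:=W_1(1)<1/2$. Let $\tilde W$ equal $w_\sharp$ on $[0,1]$, $W_1$ on $[1,y_1]$ and $W$ on $[y_1,\sqrt3]$. We claim that $w<\tilde W(y)$ for all $r>0$.

This holds near the centre. Indeed, by (5) and (6) the limit of $(3-y^2)/w$ is at least $\frac35(4+2\sqrt3)>4.4$, whereas $(3-y^2)/W\to16/(4\sqrt3-3)<4.1$.

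A first contact cannot have $y<1$, where $\dot w<0$. If it has $y\ge1$, it lies in $\mathcal D$, so the orbit arrives from larger $y$. There $d=\tilde W-w$ is positive, and
$$\frac{dd}{dy}\le\Phi(y,w)-\Phi(y,\tilde W)\le{\rm const}\cdot d .$$
Since $d=0$ at the contact, Gronwall's inequality gives $d\le0$, a contradiction. Thus $w<w_\sharp$, and we take $C_\sharp=2w_\sharp/(1+2w_\sharp)$. ∎

In particular $A>1/2$, and solutions exist for all $r$.

We shall also need to relate $\xi$ to values at the wall. Equations (1) and (3) give Tolman's identity $[Br(u+q)]'=B(v+3q)$, whose right side is at most $2Bv$. Also $N=\int Bv/(b\bar\epsilon)\,dr$. Lemma 1(a) and Theorem 1 then give
$$\frac{u+q}{\bar\epsilon\sqrt A}\bigg|_{R}\le\xi\le\frac{\sqrt2\,C}{\bar\epsilon_R}<\frac1{\bar\epsilon_R}. \tag{9}$$

### 4.2. The ends of a stable series

Fix $\xi$ and $\zeta$. A *stable series* is a connected component of the set of stable equilibria with these values. Since $J\neq0$ on it, it is parametrized by $M$ in an open interval $(M_-,M_+)$. Let $N_{\rm OV}(R)$ be the supremum of $N$ over the regular zero-temperature solutions in the box.

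**Theorem 2.** *Consider any stable series, for any $\xi$ and $\zeta$. As $M\uparrow M_+$, the parameters $(\alpha,b_0)$ stay in a compact set. Every limit point is a marginal equilibrium, with finite central density, nonzero temperature and $C<1/2$. If $N>N_{\rm OV}(R)$, the same holds as $M\downarrow M_-$.*

The proof uses the familiar oscillation at high central density (see [22]), in a form that is uniform in $\alpha$.

**Lemma 2.** *At fixed $\xi$ and $\zeta$, consider equilibria for which $Q_1$ is not negative definite on any two-dimensional space. These include all equilibria with $Q\ge0$. On them $\bar\epsilon_0$ is bounded. If $\alpha$ is also bounded above, then $(\alpha,b_0)$ stays in a compact set.*

*Proof.* If $Q_1$ is negative on a plane, take $\delta\alpha=0$ and impose $\delta N=0$ to obtain $Q<0$. This proves the inclusion.

Suppose $\bar\epsilon_0\to\infty$, and put $x=r\sqrt{\rho_0}$. By (3) and Lemma 1(a), $\psi\le2x^2/3$ and $\bar\epsilon\ge\bar\epsilon_0e^{-\psi}$. Hence $k,\tau\to0$, and the solutions converge to the regular radiation solution, uniformly for bounded $x$. By (9), $\bar\epsilon_R<1/\xi$, so $R\sqrt{\rho_0}\to\infty$.

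The radiation solution spirals into the focus $u=v=3/14$ [4,5]. The solution $f_1=r(v-u)$ of $Lf=0$ therefore has infinitely many zeros. By Sturm's theorem, $Q_1$ is negative on two functions with disjoint compact supports. This persists far along the sequence, a contradiction.

For the last claim, $b_0\ge3/\bar\epsilon_0$ is bounded below. The inequalities $N\le\sqrt2\,n_0R^3/3$ and $n_0\le e^\alpha K_2(b_0)/b_0$ then bound $\alpha$ below and $b_0$ above. ∎

*Proof of Theorem 2.* Along the series $dS/dM=B_R>0$, whereas Lemma 1(c) gives $S\le{\rm const}/\alpha$ for $\alpha\ge1$. So $\alpha$ is bounded above as $M\uparrow M_+$, and Lemma 2 applies. A limit point has $Q\ge0$. If it were stable it would belong to the series, which is impossible since its mass is $M_+$. It is therefore marginal.

The same argument works at $M_-$, unless $\alpha\to\infty$ along a sequence. In that case $\alpha/b_0$ is bounded, by Lemmas 2 and 1(c). Along a subsequence, $n$, $\rho$ and $P$ converge locally uniformly in $\psi$ to those of a cold gas. By the Arzelà–Ascoli theorem, a further subsequence of the solutions converges to a cold solution with the same $N$. Hence $N\le N_{\rm OV}(R)$. ∎

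### 4.3. Location of the threshold

Let $C_{\max}(\xi,\zeta)$ be the supremum of $C$ over all equilibria with given $\xi$ and $\zeta$.

**Theorem 3.** *Let $0<\xi\le1/14$ and $\zeta\ge\frac{10}3\xi^2$. There is a stable equilibrium with $C>0.48$, so that*
$$0.48<C_{\max}(\xi,\zeta)<0.5 .$$
*The supremum is attained, and every equilibrium attaining it is a marginal turning point.*

The condition on the size is necessary up to a factor less than $2$. Indeed $g\le1$ gives $n\le(4\rho)^{3/4}/3$. Hölder's inequality and Theorem 1 then give $N<\sqrt2\,3^{-5/4}R^{3/2}$, so no equilibrium exists for $\zeta\le1.9\,\xi^2$.

We need three lemmas, proved in the Appendix. From now on $\lambda=12/11$.

**Lemma 3.** *Follow a solution from the centre as long as $\bar\epsilon\ge4.6$ and $Y>1$. Then*
$$w>\tfrac7{36}(3-Y),\qquad \dot Y<-\tfrac4{21}wY,\qquad \bar\epsilon\ge3^{-11}\bar\epsilon_0 .$$
*If $Y$ reaches $\lambda$, at $r=r_1$, then $2u(r_1)>0.48$. The form $Q_1$ is positive definite on any such interval $(0,R)$ on which $Y>\lambda$. The bounds on $w$ and $\dot Y$ also hold for radiation.*

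**Lemma 4.** *If $\xi\le1/14$ and $C\ge0.48$, then $\bar\epsilon>4.6$ throughout, and $Q_1$ is positive definite on a subspace of codimension at most one. Moreover $Y-1$ changes sign at most once.*

**Lemma 5.** *For each $\xi\le1/14$ there is an $\alpha_+$ such that $C\ge0.48$ and $\alpha\ge\alpha_+$ imply $\zeta<\frac{10}3\xi^2$.*

*Proof of Theorem 3.* Label solutions by $(\alpha,\bar\epsilon_0)$ in a rectangle $[\alpha_-,\alpha_+]\times[4.61,\bar\epsilon_1]$. Stop each one at the first radius $R$ where $Y=\lambda$ or $\bar\epsilon=4.6$. By Lemmas 1(a) and 3, $R$ is finite and both crossings are transversal. So $R$ is continuous on the rectangle, and so is
$$F=\max\{2N(R)/R,\ 0.33/\bar\epsilon_R\}.$$

On the side $\bar\epsilon_0=4.61$ we have $F>1/14\ge\xi$. On the side $\bar\epsilon_0=\bar\epsilon_1$, (9) gives $F<3^{11}/\bar\epsilon_1$, which is less than $\xi$ for large $\bar\epsilon_1$. The level set $F=\xi$ separates these two sides. It therefore contains a connected set joining $\alpha=\alpha_-$ to $\alpha=\alpha_+$.

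On that set $\bar\epsilon_R\ge0.33\times14>4.6$, so the solution was stopped at $Y=\lambda$. By Lemma 3 and (7), it is stable and has $C>0.48$. Since $0.24/\sqrt{0.52}>0.33$, (9) shows that $2N/R=F=\xi$.

At $\alpha_+$, Lemma 5 gives $R<\zeta$. As $\alpha_-\to-\infty$ we have $\rho_0\to0$, because $b_0\ge3/\bar\epsilon_1$. Since $\rho_0R^2/3\ge u_R>0.24$, we get $R>\zeta$ at $\alpha_-$ if $\alpha_-$ is negative enough. Some point of the connected set thus has $R=\zeta$.

By Lemmas 2, 4 and 5, the equilibria with these $\xi,\zeta$ and with $C\ge0.48$ form a compact set, so $C_{\max}$ is attained. At a maximizer $J=0$, since otherwise $M$ could be increased at fixed $N$. Thus $Q$ has a kernel.

If $Q$ also had a negative direction, it would be nonpositive on a plane. By Lemma 4 and (7), $Q$ is positive on a subspace of codimension at most one, which meets that plane. Hence $Q\ge0$. ∎

### 4.4. Small rest mass compactness

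Rest mass lowers $P/\rho$, so one might expect radiation to give the largest threshold. The next result shows that it does not. Theorem 1 therefore cannot be obtained by comparison with radiation.

**Theorem 4.** *There are constants $\xi_0,c_1,c_2>0$ such that, for all $\xi\le\xi_0$ and $\zeta\ge\frac{10}3\xi^2$,*
$$C_{\rm rad}+c_1\xi^2\le C_{\max}(\xi,\zeta)\le C_{\rm rad}+c_2\xi^2 .$$

*Proof.* Take an equilibrium with $C\ge0.48$. Follow it to the first point where $Y=1$, beyond the wall if necessary. By (9) and Lemma 3, $\bar\epsilon\ge{\rm const}/\xi$ on this arc when $\xi$ is small. With $z=3-Y\in(0,2]$,
$$\frac{dw}{dz}=\frac{2-z}{3-z}\,\frac{w(1+2w)}{\Gamma w-z}.$$
The radiation solution $w_r$ obeys the same equation with $\Gamma_r=4+4Y/3$, and reaches $C_{\rm rad}$ at $z=2$. The difference $\omega=w-w_r$ satisfies $\omega(0)=0$ and
$$\omega'=a\,\omega-h\,(\Gamma-\Gamma_r),\qquad h=\frac{2-z}{3-z}\,\frac{w^2(1+2w)}{(\Gamma w-z)(\Gamma_rw-z)} .$$
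Here $a$ is the value of
$$\frac{2-z}{3-z}\,\frac{2\Gamma_r\tilde w^2-z(1+4\tilde w)}{(\Gamma_r\tilde w-z)^2}$$
at some $\tilde w$ between $w$ and $w_r$.

By Lemma 3 and (6), each factor of the form $\Gamma w-z$ lies between $4w/21$ and $9w$. So $h$ is comparable to $2-z$. Likewise $a$ is bounded above, and is bounded for $z\ge1$. Consequently
$$\omega(2)=-\int_0^2\mathcal K\,(\Gamma-\Gamma_r)\,dz ,$$
where $0\le\mathcal K\le{\rm const}$, and $\mathcal K\ge{\rm const}\cdot(2-z)$ for $z\ge1$, with absolute positive constants. By Lemma 1(b),
$$\Gamma-\Gamma_r=-\tau(Y-1)+(k-\tau)\Big(1+\frac Y3\Big)-\frac{k\tau Y}3=-\tau(Y-1)+o(\xi^2),$$
and $\tau=O(\xi^2)$. Thus $\omega(2)=O(\xi^2)$. By Lemma 4, $w_R$ is at most the value of $w$ at $z=2$. This proves the upper bound.

For the lower bound, repeat the construction in Theorem 3, stopping at $Y=1$ instead of $Y=\lambda$. It gives an equilibrium with the prescribed $\xi$ and $\zeta$ whose wall is at $z=2$. By (9) and Lemma 3, $\bar\epsilon_0\le3^{11}/\xi$. Hence $\tau\ge\bar\epsilon^{-2}\ge3^{-22}\xi^2$ throughout, and $\omega(2)\ge{\rm const}\cdot\xi^2$ for small $\xi$. ∎

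## 5. Summary and conclusion

For every compactness and size, a stable Fermi gas that is heated reaches a marginal state before $M=Rc^2/4G$. No isotropic gas can be static at or above that mass. By Theorem 4, the best universal compactness bound lies strictly between $C_{\rm rad}\simeq0.4926$ and $1/2$.

For $\xi\le1/14$ the maximum mass is fixed to within about $4\%$, from degenerate boxes close to the smallest possible size up to the classical limit. This explains the insensitivity to $\zeta$ seen in [12]. For their example $\xi=0.01$, Theorem 3 gives
$$9400<\frac{E_{\max}R}{G\mathcal M^2}<9800\qquad\text{for all }\zeta\ge3.4\times10^{-4},$$
where $\mathcal M$ is the rest mass and $E=(M-\mathcal M)c^2$.

As in [12], stability is thermodynamic, perturbations are spherical, and pair creation is neglected. For $\xi>1/14$ we bound the threshold only from above. In Theorem 3, the end of the constructed stable series and the state of maximum energy are both marginal and lie in the same window, but we have not shown that they coincide. We have not addressed the low-energy phase boundaries of [12].

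## Appendix A. Estimates for hot equilibria

Where $\bar\epsilon\ge4.6$, Lemma 1 gives
$$4+1.2\,Y\le\Gamma\le4.1+\tfrac43Y. \tag{A.1}$$
Note that $2u=0.48$ corresponds to $w=6/13$.

### A.1. The inner region: proof of Lemma 3

We use the lower barrier
$$w_-=\frac{7(3-Y)(2Y-1)}{15\,Y(Y+1)},\qquad w_-'=-\frac{7(3Y+1)(Y-1)}{5\,Y^2(Y+1)^2}.$$
By (5) and (A.1), the central limit of $(3-Y)/w$ is at most $4.86$, while that of $(3-Y)/w_-$ is $36/7$. So $w>w_-$ initially.

At a contact with $\eta=Y-1\in(0,2)$, equations (4) and (A.1) give
$$\dot w-w_-'\dot Y\ge w\eta\,\frac{196-931\eta+1174\eta^2+\eta^3(760-260\eta)}{150\,Y(Y+1)^2(2Y-1)} .$$
This is positive because $931^2<4\cdot196\cdot1174$. Hence there is no contact.

On $[1,3]$ we have $w_-\ge7(3-Y)/36$, since $(5Y-4)(Y-3)\le0$. By (6), $\Gamma\ge16/3$ there, which gives the bound on $\dot Y$. Then $\dot\psi\le2w$ implies $\psi<11\ln3$, and the bound on $\bar\epsilon$ follows from Lemma 1(a). Also $w_-(\lambda)=637/1380>6/13$.

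In (8) we have $(v+q)/\kappa\le v/3$ and $\tau<\lambda-1$. The square bracket is therefore less than $(\lambda-1)v/3\le(\lambda-1)u$. Since $\dot\kappa\ge0$, we get $Lf_\lambda<0$.

If $Y>\lambda$ on $(0,R)$, then $f_\lambda>0$ there. Completing the square gives
$$Q_1[f]\ge-\int_0^R\frac{Lf_\lambda}{f_\lambda}f^2dr>0 .$$
This holds first for compactly supported $f\ne0$, and then for all $f\neq0$ by density and Fatou's lemma. ∎

### A.2. The outer region: proof of Lemma 4

By (9), $\bar\epsilon\ge\bar\epsilon_R>0.33\times14>4.6$. If $Y>\lambda$ on $(0,R)$, Lemma 3 suffices. Otherwise $r_1<R$. We show that $Q_1$ is positive on $(r_1,R)$, and hence on the subspace $f(r_1)=0$.

*Step 1: $w>0.31$ on $[r_1,R]$.* Put $x=1-Y$, $D=w-0.41$ and $\mathcal E=x^2+6D^2$. For $x>0$, (4) and (A.1) give $\dot{\mathcal E}\le2x\Theta$, where
$$\Theta=(1-x)\Big[\tfrac{163}{30}w-2-x\big(1+\tfrac43w\big)\Big]-6Dw(1+2w).$$
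On the ellipse $\mathcal E=0.06$ we eliminate $D^2$. With coefficients rounded to four decimals,
$$\Theta=0.0693-1.7743x+4.1867x^2+D\,(0.8361-6.7667x+3.3333x^2).$$

By Theorem 1, the relevant arc has $0\le x<0.25$ and $-0.1\le D<0.09$. The last expression is convex in $x$, and is below $-0.04$ at $x=0.1$ and at $x=0.25$. Points of the arc with $x<0.1$ have $D<-0.09$, and for such $D$ the value at $x=0$ is below $-0.005$. So $\Theta<0$ on the whole arc.

Suppose $w$ reaches $0.31$. Just before it first does so we have $Y<1$, because $\dot Y>0$ at $(Y,w)=(1,0.31)$. This stretch with $Y<1$ begins at $Y=1$ with $0.31<w<0.5$, where $\mathcal E<0.06$. It ends with $\mathcal E\ge0.06$. That contradicts $\Theta<0$ near the ellipse.

*Step 2: $w\ge6/13$ on $[r_1,R]$.* Let
$$V=-2\ln w+\tfrac{14}3\ln(1+2w),\qquad H=Y-1-\ln Y+V(w).$$
For $Y\ge1$, (4) and (6) give
$$\dot H=-(Y-1)\big[Y-1+(\Gamma-\tfrac{16}3)w\big]\le0 .$$
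The only critical point of $V$ is its minimum at $3/8$, and $V(0.31)<4.594<4.598<V(6/13)$.

If $w$ fell below $6/13$, it would have to return, since $w_R\ge6/13$. As $\dot Y<0$ at $(1,6/13)$, the return ends a stretch with $Y>1$. By Step 1, this stretch begins at $Y=1$ with $0.31<w<6/13$, where $H<V(6/13)$. It ends with $H\ge V(6/13)$, a contradiction.

*Step 3: $\ln(R/r_1)<0.8$.* By Step 2 and (A.1),
$$\dot Y/Y\le-0.4-\gamma(Y-1),\qquad \gamma=101/65 .$$
So $Y\le\lambda$ on $[r_1,R]$, and $Y$ can cross $1$ only downwards.

Put $t=\ln(r/r_1)$ and $X=(u/u(r_1))^\gamma$. Then $YX\le\lambda e^{-0.4t}$ and $\dot X+\gamma X=\gamma YX$. Integrating,
$$X\le\tfrac{404}{275}e^{-0.4t}-\tfrac{129}{275}e^{-\gamma t}.$$
At $t=0.8$ the right side is below $0.932$. But Step 2 and Theorem 1 give $X>0.96^\gamma>0.938$. So the wall is reached before $t=0.8$.

*Step 4: positivity.* On $(r_1,R)$,
$$Q_1=\int\frac Br\Big[\frac{\dot f^2}{\kappa v}-\frac{1+2q}{A^2}f^2\Big]dt .$$
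Here $v<3/11$, $q<1/11$ and $A>1/2$. Hence $\kappa v<1.12$, $(1+2q)/A^2<4.73$ and $|d\ln(B/r)/dt|<1$. Wirtinger's inequality gives $Q_1>0$, because
$$\pi^2/0.8^2>15>e^{0.8}\times1.12\times4.73 .\qquad∎$$

### A.3. The degenerate limit: proof of Lemma 5

Use $\zeta=\sqrt{v_R/\rho_R}$, inequality (9) and $q/u\ge0.3Y$. With all quantities taken at the wall,
$$\frac\zeta{\xi^2}\le\frac{A}{u^{3/2}}\cdot\frac{\sqrt Y}{(1+0.3Y)^2}\cdot\frac{\bar\epsilon^2}{\sqrt\rho}\le4.43\times0.594\times\frac{\bar\epsilon^2}{\sqrt\rho}.$$

Let $\alpha\to\infty$ along a sequence. We have $4.6\le\bar\epsilon_R\le1/\xi$, so $\alpha/b_R$ is bounded by Lemma 1(c). It also exceeds $2$ eventually, by Lemma 1(a), since the cold gas with Fermi energy $2$ has $\bar\epsilon<2$.

A subsequence therefore converges at the wall to a cold gas with Fermi momentum $p_F>0$. For that gas $\rho=\bar\epsilon p_F^3/3$ and $\bar\epsilon^2\le1+3p_F^2/5$. With $\bar\epsilon\ge4.6$ this gives $\bar\epsilon/p_F<0.8$, so
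$$\bar\epsilon^2/\sqrt\rho=\sqrt3\,(\bar\epsilon/p_F)^{3/2}<1.24 .$$
Hence $\limsup\zeta/\xi^2<3.27<10/3$. ∎
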